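\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ra}{\mathrel{\alpha}}
\newcommand{\rb}{\mathrel{\beta}}
\newcommand{\rg}{\mathrel{\gamma}}

\begin{document}

\title[Modular and lower-modular commutative varieties]{Modular and
lower-modular commutative\\ semigroup varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Semigroup, commutative variety, lattice of varieties, modular
element, lower-modular element, Shifting Lemma}

\subjclass[2020]{Primary 20M07, secondary 08B15}

\begin{abstract}
Shaprynski\v{\i} classified the lower-modular elements of the lattice of
commutative semigroup varieties and found two necessary conditions for an
element of this lattice to be modular. We give a short common proof of these
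three theorems. All the necessary conditions come from two applications of
one elementary lemma on four words. The proof assumes only the correspondence
between varieties and fully invariant congruences.
\end{abstract}

\maketitle

\section{Introduction and summary}
\label{intr}

Special elements of lattices of semigroup varieties have been studied since
the 1980s; the survey~\cite{Vernikov-15} gives an account of the subject. Two
types of such elements concern us here. An element $x$ of a lattice $L$ is
\begin{align*}
&\text{\emph{modular} if}&&(x\vee y)\wedge z=(x\wedge z)\vee y
&&\text{for all $y,z\in L$ with $y\le z$},\\
&\text{\emph{lower-modular} if}&&x\vee(y\wedge z)=y\wedge(x\vee z)
&&\text{for all $y,z\in L$ with $x\le y$}.
\end{align*}

We write $\mathcal T$ for the trivial variety, $\mathcal{SL}$ for the variety
of semilattices, and $\mathcal{COM}$ for the variety of commutative
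semigroups. A 0-\emph{reduced} identity $w=0$ abbreviates $wx=xw=w$, where
$x$ is a new letter. A \emph{nil-variety} is a variety that satisfies $x^n=0$
for some $n$. An identity is \emph{substitutive} if it has the form
$u=\xi(u)$, where $\xi$ permutes the set of letters of $u$.

The first results were about the lattice \textbf{SEM} of all semigroup
varieties. Je\v{z}ek and McKenzie~\cite{Jezek-McKenzie-93} showed, in effect,
that a modular element of \textbf{SEM} other than the greatest one is a
nil-variety or the join of a nil-variety with $\mathcal{SL}$.
Vernikov~\cite{Vernikov-07-mod} proved that 0-reduced and substitutive
identities suffice to define any modular nil-variety. The lower-modular
elements of \textbf{SEM} were found by Shaprynski\v{\i} and
Vernikov~\cite{Shaprynskii-Vernikov-10}.

Let \textbf{Com} be the lattice of subvarieties of $\mathcal{COM}$. Such a
subvariety is 0-\emph{reduced in} \textbf{Com} if it can be defined by the
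commutative law together with 0-reduced identities. Shaprynski\v{\i} obtained
the following counterparts of the above
results~\cite[Theorems~1.4--1.6]{Shaprynskii-12}.

\begin{theorem}
\label{mod}
Every modular element of $\mathbf{Com}$ other than $\mathcal{COM}$ has the
form $\mathcal{M\vee N}$ with $\mathcal M\in\{\mathcal T,\mathcal{SL}\}$ and
$\mathcal N$ a nil-variety.
\end{theorem}

\begin{theorem}
\label{mod nil}
A nil-variety that is a modular element of $\mathbf{Com}$ can be defined by
the commutative law together with $0$-reduced and substitutive identities.
\end{theorem}

\begin{theorem}
\label{lmod}
The lower-modular elements of $\mathbf{Com}$ are exactly $\mathcal{COM}$ and
the varieties $\mathcal{M\vee N}$ such that
$\mathcal M\in\{\mathcal T,\mathcal{SL}\}$ and $\mathcal N$ is $0$-reduced in
$\mathbf{Com}$.
\end{theorem}

The only earlier proof known to us is that of~\cite{Shaprynskii-12}, on which
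the later papers~\cite{Vernikov-15,Vernikov-umod} rely. It constructs three
fully invariant congruences from the orbits of four words and then calls on
several outside results. These are a decomposition theorem of
Volkov~\cite{Volkov-89}, the solution of a word problem
from~\cite{Golubov-Sapir-82}, and two results of~\cite{Shaprynskii-11}: the
nil-case of Theorem~\ref{lmod} and a lemma on joins with $\mathcal{SL}$.
Theorem~\ref{mod nil} has a separate proof, based on a further lemma
of~\cite{Shaprynskii-11}.

We prove the three theorems together and use none of these results. Given a
modular or lower-modular variety $\mathcal{V\ne COM}$, consider the set $E$
of words $w$ such that $\mathcal V$ satisfies $w=w^2$. One application of
Lemma~\ref{shift} shows that $E$ is an ideal, which gives the decomposition
$\mathcal{M\vee N}$. A second application shows that, apart from renamings of
letters in the modular case, $\mathcal V$ identifies no words outside $E$.
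This gives the required information about $\mathcal N$.

Several ideas are borrowed. The configuration in Lemma~\ref{shift} is that of
Gumm's Shifting Lemma~\cite{Gumm-83}, and the lattice calculation is the one
that ends the proof of~\cite[Lemma~3.1]{Shaprynskii-12}. Our point is that
this calculation works for an arbitrary fully invariant congruence once the
auxiliary congruences are obtained by intersecting with a Rees congruence.
The four words then need not have equal length or content, and may have
symmetries; this is what makes the second application possible. Testing a
variety on words of equal length comes
from~\cite[Proposition~3.3]{Shaprynskii-12}, and testing it against a group
variety from~\cite{Vernikov-07-mod,Vernikov-07-lmod,Shaprynskii-11,%
Shaprynskii-12}. The chain arguments for Rees congruences in the sufficiency
proofs go back to~\cite{Jezek-81,Vernikov-Volkov-88}.

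Section~\ref{prel} fixes the notation and proves three simple lemmas. The
theorems are proved in Section~\ref{proofs}. Section~\ref{corol}, on which
the theorems do not depend, recovers two more results
of~\cite{Shaprynskii-12} by the same method.

\section{Preliminaries}
\label{prel}

Let $F$ be the free \emph{commutative} semigroup on a countably infinite set
of letters. Its elements are called \emph{words}, its endomorphisms are
called \emph{substitutions}, and equality in $F$ is written as $\equiv$. A
word $u$ has a length $\ell(u)$ and a \emph{content} $c(u)$, the set of its
letters.

A \emph{theory} is a fully invariant congruence on $F$. Theories form a
sublattice of the lattice of equivalences on $F$, and this sublattice is
anti-isomorphic to \textbf{Com}. Throughout, $\alpha$ denotes the theory of a
variety $\mathcal{V\subseteq COM}$. Thus $\mathcal V$ is modular in
\textbf{Com} if and only if
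\begin{equation}
\label{M}
(\alpha\vee\beta)\wedge\gamma=(\alpha\wedge\gamma)\vee\beta\quad
\text{for all theories $\beta,\gamma$ with $\beta\subseteq\gamma$},
\end{equation}
and lower-modular in \textbf{Com} if and only if
\begin{equation}
\label{L}
\alpha\wedge(\beta\vee\gamma)=(\alpha\wedge\gamma)\vee\beta\quad
\text{for all theories $\beta,\gamma$ with $\beta\subseteq\alpha$}.
\end{equation}

The theory $\sigma$ of $\mathcal{SL}$ consists of the pairs of words with the
same content. Ideals of $F$ are assumed to be non-empty, and an ideal is
\emph{invariant} if it is closed under substitutions. The Rees congruence
$\rho_I$ of an ideal $I$ has $I$ as its only non-singleton class. The
congruences $\rho_I$ with $I$ invariant are exactly the theories of the
varieties other than $\mathcal{COM}$ that are 0-reduced in \textbf{Com}.

We use the standard quasi-order on words (see, e.g.,
\cite{Jezek-81,Shaprynskii-Skokov-25}): $u\le v$ means that $v\equiv\xi(u)t$
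for a substitution $\xi$ and a possibly empty word $t$. Clearly, $u\le v$
implies $\ell(u)\le\ell(v)$. The next two lemmas are folklore.

\begin{lemma}
\label{rename}
If $u\le v$ and $v\le u$ then $v\equiv\xi(u)$ for a substitution $\xi$ that
maps $c(u)$ bijectively onto $c(v)$.
\end{lemma}

\begin{proof}
Let $v\equiv\xi(u)t$. Since $\ell(u)=\ell(v)$, the word $t$ is empty and
$\xi$ maps $c(u)$ onto $c(v)$. Hence $|c(v)|\le|c(u)|$, and equality holds by
symmetry.
\end{proof}

\begin{lemma}
\label{content}
Let $\gamma$ be a theory, $u\rg v$, and $c(u)\ne c(v)$. Then there is
$r\ge1$ such that $u\rg ut^r$ for all words $t$. Every positive multiple of
$r$ has the same property.
\end{lemma}

\begin{proof}
The conditions $u\rg ut^r$ and $v\rg vt^r$ are equivalent, so we may assume
that some letter $y\notin c(v)$ occurs $r\ge1$ times in $u$. Substituting
$yt$ for $y$ gives $ut^r\rg v\rg u$. For the last claim, replace $t$ by its
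powers.
\end{proof}

Put
$$E=\{w\in F\mid w\ra w^2\}.$$
This set is a union of $\alpha$-classes and is closed under substitutions. In
particular, if $E$ is an ideal then it is invariant and contains $x^p$ for
every letter $x$ and all large $p$.

\begin{lemma}
\label{split}
If $E$ is an ideal then $\nu=\alpha\cup\rho_E$ is the theory of a nil-variety
$\mathcal N$, and either $\mathcal{V=N}$ or $\mathcal{V=SL\vee N}$.
\end{lemma}

\begin{proof}
For $e\in E$ and a letter $y$ we have $ey\in E$, so
$ey\ra e^2y^2\ra ey^2$. In a product $es$ we may therefore reduce every
exponent of $s$ to~1, whence
\begin{equation}
\label{es=et}
es\ra et\quad\text{whenever $e\in E$ and $c(s)=c(t)$}.
\end{equation}
If $e,f\in E$ and $c(e)=c(f)$ then $e\ra ee\ra ef\ra fe\ra ff\ra f$
by~\eqref{es=et}. Thus $\rho_E\wedge\sigma\subseteq\alpha$.

Since $E$ is a union of $\alpha$-classes, $\nu$ is the theory
$\alpha\vee\rho_E$. Its variety $\mathcal N$ satisfies $x^p=0$ for large $p$.
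If $\alpha\subseteq\sigma$ then
$\nu\wedge\sigma=\alpha\cup(\rho_E\wedge\sigma)=\alpha$, that is,
$\mathcal{V=SL\vee N}$. Otherwise there are words $u\ra v$ and a letter
$y\in c(u)\setminus c(v)$. Given any $e,f\in E$, substitute $ef$ for $y$ and
$e$ for the other letters. We get $ef\ra e$, and likewise $ef\ra f$. Hence
$\rho_E\subseteq\alpha$, that is, $\mathcal{V=N}$.
\end{proof}

\section{Proofs of main results}
\label{proofs}

The hypothesis that $\mathcal V$ is modular or lower-modular is used only
through the following lemma.

\begin{lemma}
\label{shift}
Let $u\ra v$, and suppose that one of the following holds:
\begin{itemize}
\item[\textup{(a)}]$\mathcal V$ is modular in $\mathbf{Com}$ and $v\nleq u$;
\item[\textup{(b)}]$\mathcal V$ is lower-modular in $\mathbf{Com}$ and
$v\not\equiv u$.
\end{itemize}
Let $\gamma$ be a theory and let $u',v'$ be words such that
$$u'\ra v',\quad u\rg u',\quad v\rg v',\quad u'\nleq u,\quad v'\nleq u.$$
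Then there is a word $w\not\equiv u$ with $u\ra w$ and $u\rg w$.
\end{lemma}

\begin{proof}
The set $I=\{s\in F\mid s\nleq u\}$ is an invariant ideal because $\le$ is
transitive. It contains $u'$ and $v'$, and in case~(a) also $v$.

In case~(a) put $\beta=\gamma\wedge\rho_I$. Then $u\ra v\rb v'\ra u'$ and
$u\rg u'$, so $(u,u')\in(\alpha\wedge\gamma)\vee\beta$ by~\eqref{M}. In
case~(b) put $\beta=\alpha\wedge\rho_I$. Then $u\rg u'\rb v'\rg v$ and
$u\ra v$, so $(u,v)\in(\alpha\wedge\gamma)\vee\beta$ by~\eqref{L}.

In both cases $\{u\}$ is not a class of $(\alpha\wedge\gamma)\vee\beta$. It
is a class of $\beta$, since $u\notin I$. Hence it is not a class of
$\alpha\wedge\gamma$.
\end{proof}

\begin{proposition}
\label{ideal}
If $\mathcal{V\ne COM}$ is modular or lower-modular in $\mathbf{Com}$ then
$E$ is an ideal.
\end{proposition}

\begin{proof}
Take two distinct $\alpha$-related words. If their lengths differ, substitute
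$x$ for every letter. If not, substitute $x^2$ for one letter whose exponents
in the two words differ, and $x$ for the rest. Either way $x^n\ra x^{n+m}$
for some $n,m\ge1$, and we may assume that $n\ge3$. Then $x^{nm}\in E$, so
$E$ is non-empty. Put
$$u\equiv x^{n+1}y,\quad u'\equiv x^ny^2,\quad v\equiv x^mu,\quad
v'\equiv x^mu'.$$
Let $\gamma$ be the theory generated by $(u,u')$. It is the equivalence
generated by the pairs $(\xi(u)t,\xi(u')t)$, where $\xi$ is a substitution
and $t$ is a possibly empty word. Clearly, $u\ra v$, $u'\ra v'$, $u\rg u'$,
and $v\rg v'$.

Suppose that $\xi(u)t$ or $\xi(u')t$ lies in $\{u,u'\}$. Comparing lengths
and contents, we see that $t$ is empty and $\xi$ permutes $\{x,y\}$. In both
$u$ and $u'$ the letter $x$ occurs more often than $y$, so $\xi$ fixes $x$
and $y$. Consequently $\{u,u'\}$ is a $\gamma$-class and $u'\nleq u$. Also
$v,v'\nleq u$, as these words are longer than $u$. Lemma~\ref{shift} now
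gives $u\ra u'$, that is,
$$x^{n+1}y\ra x^ny^2.$$
Substituting $e\in E$ for $x$ and any word $t$ for $y$, we obtain
$et\ra et^2\ra(et)^2$. Thus $et\in E$.
\end{proof}

\begin{proposition}
\label{in E}
Let $u\ra v$. If condition~\textup{(a)} or~\textup{(b)} of
Lemma~\textup{\ref{shift}} holds then $u\in E$.
\end{proposition}

\begin{proof}
Since $u\not\equiv v$, we have $\mathcal{V\ne COM}$, so $E$ is an invariant
ideal by Proposition~\ref{ideal}. Choose $p>\ell(u)$ with $x^p\in E$. Let
$\gamma$ be the theory of the cyclic group of order $p$: two words are
$\gamma$-related when the exponents of each letter in them are congruent
modulo $p$. The words $u'\equiv ux^p$ and $v'\equiv vx^p$ are longer than
$u$, so Lemma~\ref{shift} applies. It yields $w\not\equiv u$ with $u\ra w$
and $u\rg w$. All exponents in $u$ are less than $p$, so some exponent in $w$
is at least $p$. Hence $w\in E$, and therefore $u\in E$.
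\end{proof}

\begin{proof}[Proof of Theorem~\ref{mod}]
Combine Proposition~\ref{ideal} with Lemma~\ref{split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mod nil}]
Let $\mathcal V$ be a nil-variety that is modular in \textbf{Com}, and let
$u\ra v$. Either both words lie in $E$ or neither does. In the first case
$\mathcal V$ satisfies $u=0$ and $v=0$, because zero is the only idempotent
of a nil-semigroup, and these two identities imply $u=v$.

In the second case Proposition~\ref{in E}, applied to $(u,v)$ and to $(v,u)$,
gives $v\le u$ and $u\le v$. Moreover, $c(u)=c(v)$, since otherwise
Lemma~\ref{content} with $t$ in the ideal $E$ would give $u\in E$. By
Lemma~\ref{rename}, the identity $u=v$ is substitutive up to the commutative
law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lmod}]
\emph{Necessity}. Let $\mathcal{V\ne COM}$ be lower-modular in \textbf{Com}.
By Propositions~\ref{ideal} and~\ref{in E}, the set $E$ is an ideal and
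$\alpha\subseteq\rho_E$. So the variety $\mathcal N$ of Lemma~\ref{split} has
the theory $\rho_E$ and is 0-reduced in \textbf{Com}.

\emph{Sufficiency}. The greatest element of a lattice is lower-modular. So
let $\alpha$ be $\rho_I$ or $\rho_I\wedge\sigma$ for an invariant ideal $I$.
The inclusion $\supseteq$ in~\eqref{L} is automatic. For the other one, let
$\beta\subseteq\alpha$ and $(a,b)\in\alpha\wedge(\beta\vee\gamma)$ with
$a\not\equiv b$; then $a,b\in I$. By a \emph{chain} we mean a finite sequence
of words from $a$ to $b$ in which adjacent terms are related by $\beta$ or by
$\gamma$. It suffices to find a chain inside one $\alpha$-class, for then
$(a,b)\in(\alpha\wedge\gamma)\vee\beta$.

A shortest chain has no repetitions and no two consecutive $\gamma$-steps.
Each of its inner terms is therefore $\beta$-related to a different word.
Since $\beta\subseteq\rho_I$, the whole chain lies in $I$. This settles the
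case $\alpha=\rho_I$.

Let $\alpha=\rho_I\wedge\sigma$ and $C=c(a)=c(b)$. Substituting $a$ for every
letter outside $C$, we obtain a chain $w_0,\dots,w_k$ in $I$ whose terms
involve only letters of $C$. If every term has content $C$, we are done.
Otherwise let $w_{i+1}$ be the first and $w_{j-1}$ the last term with smaller
content. As $\beta\subseteq\sigma$, we have $w_i\rg w_{i+1}$ and
$w_j\rg w_{j-1}$. By Lemma~\ref{content}, $w_i\rg w_ia^r$ and
$w_j\rg w_ja^r$ for a common $r\ge1$. Hence
$$w_0,\ \dots,\ w_i,\quad w_ia^r,\ w_{i+1}a^r,\ \dots,\ w_ja^r,\quad
w_j,\ \dots,\ w_k$$
is a chain. All its terms lie in $I$ and have content $C$, as required.
\end{proof}

\section{Corollaries}
\label{corol}

The first statement is~\cite[Corollary~4.1]{Shaprynskii-12}. It too can be
proved without outside results.

\begin{corollary}
\label{lmod is mod}
In the lattice $\mathbf{Com}$, lower-modularity implies modularity.
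\end{corollary}

\begin{proof}
By Theorem~\ref{lmod} we may assume that $\alpha$ is $\rho_I$ or
$\rho_I\wedge\sigma$. Let $\beta\subseteq\gamma$, and let
$(a,b)\in(\alpha\vee\beta)\wedge\gamma$ with $(a,b)\notin\beta$. Join $a$ to
$b$ by $\alpha$-steps and $\beta$-steps. The first non-trivial $\alpha$-step
starts at some $e\in I$, and the last one ends at some $f\in I$. Then
$a\rb e$ and $f\rb b$, whence $e\rg f$. To verify~\eqref{M}, it remains to
show that $(e,f)\in(\alpha\wedge\gamma)\vee\beta$.

This is clear if $e\ra f$. Otherwise $\alpha=\rho_I\wedge\sigma$ and
$c(e)\ne c(f)$, so $\beta\nsubseteq\sigma$. By Lemma~\ref{content} there are
a word $u$ and a number $r$ such that $u\rb ut^r$, $e\rg et^r$, and
$f\rg ft^r$ for all $t$. In the first relation take for $t$ a new letter $y$,
substitute $x^r$ for the letters of $u$, and multiply by $x$. This gives
$x^k\rb x^ky^r$ with $k=r\ell(u)+1$. Therefore
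$$e\ra e^k\rb e^kf^r\ra f^ke^r\rb f^k\ra f.$$
Since $e^k\rg e\rg f\rg f^k$ and $\beta\subseteq\gamma$, these six words lie
in one $\gamma$-class. So the $\alpha$-steps belong to $\alpha\wedge\gamma$.
\end{proof}

In~\cite{Shaprynskii-12}, Theorem~\ref{mod} is derived from a statement about
varieties that need not be commutative (Proposition~3.3 there). Our argument
gives that statement as well.

\begin{corollary}
\label{oc}
Let $\mathcal{X\supseteq COM}$ be a semigroup variety, and let
$\mathcal{V\subseteq X}$ satisfy $x^n=x^{n+m}$ for some $n,m\ge1$. If
$\mathcal V$ is modular or lower-modular in the lattice of subvarieties of
$\mathcal X$ then $\mathcal{V=N}$ or $\mathcal{V=SL\vee N}$ for a nil-variety
$\mathcal N$.
\end{corollary}

\begin{proof}
Let $F$ now be the free semigroup of $\mathcal X$ on the same letters. The
number of occurrences of a letter in an element of $F$ is well defined
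because $\mathcal{X\supseteq COM}$. Read $u\le v$ as $v\equiv s\xi(u)t$ with
$s,t$ possibly empty. Lemma~\ref{shift} then holds for the subvariety lattice
of $\mathcal X$, with the same proof.

Assume that $n\ge3$. Let $u$ be either $x^{n+1}y$ or $yx^{n+1}$, let
$u'\equiv x^ny^2$, and obtain $v,v'$ from $u,u'$ by adding $m$ to the
exponent of $x$. Let $\gamma$ be the join of the theory generated by $(u,u')$
with $\rho_J$, where $J=\{w\in F\mid\ell(w)>n+2\}$. Then $v,v'\in J$ and
$u,u'\notin J$. As in Proposition~\ref{ideal}, $\{u,u'\}$ is a $\gamma$-class
and $u',v,v'\nleq u$, so $u\ra u'$ by Lemma~\ref{shift}.

The two choices of $u$ give $et\ra et^2\ra te$ for all $e\in E$ and $t\in F$.
Hence $(et)^2\ra e^2t^2\ra et$. As $x^{nm}\in E$, it follows that $E$ is an
ideal, that $E/\alpha$ is a semilattice, and that for each $e\in E$ the map
$t\mapsto et$ induces a homomorphism from $F$ to this semilattice. Such a
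homomorphism identifies elements of equal content, so~\eqref{es=et} holds.
The rest of the proof of Lemma~\ref{split} uses commutativity only in
$E/\alpha$, and thus applies unchanged.
\end{proof}

\end{document}
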